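\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\io}{\int_\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{\star}{\rightharpoonup}}
\newcommand{\neps}{n_\eps}
\newcommand{\ceps}{c_\eps}
\newcommand{\ueps}{u_\eps}
\newcommand{\Peps}{P_\eps}
\newcommand{\hatq}{\widehat{q}}
\begin{document}
\title{A short proof of the fast signal diffusion limit\\ in Keller-Segel(-fluid) systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
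We consider the limit $\eps\searrow 0$ in the chemotaxis-fluid system
\[
\left\{\begin{array}{rcl}
\partial_t\neps+\ueps\cdot\nabla\neps&=&\Delta\neps-\nabla\cdot\big(\neps S(x,\neps,\ceps)\nabla\ceps\big)+f(x,\neps,\ceps),\\[1mm]
\eps\partial_t\ceps+\ueps\cdot\nabla\ceps&=&\Delta\ceps-\ceps+\neps,\\[1mm]
\partial_t\ueps+\kappa(\ueps\cdot\nabla)\ueps&=&\Delta\ueps+\nabla\Peps+\neps\nabla\phi,\qquad\nabla\cdot\ueps=0
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^N$. By a theorem of Wang, Winkler and Xiang, subcritical Lebesgue bounds for $\nabla\ceps$ and $\ueps$ force a subsequence of solutions to converge to a classical solution of the parabolic-elliptic system. We give a short proof of this theorem. The signal is treated by one linear estimate, in which $\ceps$ is compared with the elliptic solution frozen at a fixed time. No time derivative of the limit signal occurs. The argument does not need convexity of $\Omega$, and it also yields uniform convergence of $\nabla\ceps$ away from $t=0$.
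\end{abstract}

\section{Introduction}

{\bf Parabolic and parabolic-elliptic Keller-Segel systems.}\quad
In the Keller-Segel model \cite{KS}, cells of density $n$ move up the gradient of a signal $c$ which they produce themselves. If the signal diffuses much faster than the cells, its equation takes the form $\eps c_t=\Delta c-c+n$ with small $\eps>0$, and it is customary to put $\eps=0$ (see e.g.~\cite{JL}). In the whole space, this step was justified for small data in \cite{Rac}, \cite{BB} and \cite{LR}.

For bounded domains, Wang, Winkler and Xiang \cite{WWX} found a general convergence criterion which admits matrix-valued sensitivities, source terms and coupling to a fluid. Its proof takes twenty lemmata. A weak limit $c$ of the signals is extracted, its regularity is raised in stages until $c_t\in L^2_{loc}$ is known, and then an energy inequality with source $\eps c_t$ gives strong convergence. Mizukami \cite{Miz} follows this route for the fluid-free system.

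For two other fluid-free models, Reisch, Tran and Yang \cite{RTY} and Bui, Huynh, Tang and Tran \cite{BHTT} shortened one part of the argument: they deduce strong convergence of the signal in $L^2((0,T);W^{1,2}(\Omega))$ from an energy identity and convergence of norms. Their estimates which are uniform in time again use the time derivative of the limit signal. Convergence rates for a Keller-Segel-Stokes system can be found in \cite{LX}. The purpose of this note is to prove the full criterion of \cite{WWX} by a more direct method.

{\bf Problem setting.}\quad
Let $N\ge1$, let $\Omega\subset\R^N$ be a bounded domain with smooth boundary, let $T\in(0,\infty)$ and $\kappa\in\R$, and write $Q:=\Omega\times(0,T)$. We study
\begin{equation}\label{Pe}
\left\{\begin{array}{ll}
\partial_t\neps+\ueps\cdot\nabla\neps=\Delta\neps-\nabla\cdot\big(\neps S(x,\neps,\ceps)\nabla\ceps\big)+f(x,\neps,\ceps)&\mbox{in }Q,\\[1mm]
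\eps\partial_t\ceps+\ueps\cdot\nabla\ceps=\Delta\ceps-\ceps+\neps&\mbox{in }Q,\\[1mm]
\partial_t\ueps+\kappa(\ueps\cdot\nabla)\ueps=\Delta\ueps+\nabla\Peps+\neps\nabla\phi,\quad\nabla\cdot\ueps=0&\mbox{in }Q,\\[1mm]
\big(\nabla\neps-\neps S(x,\neps,\ceps)\nabla\ceps\big)\cdot\nu=\partial_\nu\ceps=0,\quad\ueps=0&\mbox{on }\pO\times(0,T),\\[1mm]
(\neps,\ceps,\ueps)|_{t=0}=(n_0,c_0,u_0)&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
together with its formal limit
\begin{equation}\label{P0}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot\big(nS(x,n,c)\nabla c\big)+f(x,n,c)&\mbox{in }Q,\\[1mm]
u\cdot\nabla c=\Delta c-c+n&\mbox{in }Q,\\[1mm]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0&\mbox{in }Q,\\[1mm]
\big(\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=\partial_\nu c=0,\quad u=0&\mbox{on }\pO\times(0,T),\\[1mm]
(n,u)|_{t=0}=(n_0,u_0)&\mbox{in }\Omega.
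\end{array}\right.
\end{equation}
As in \cite{WWX}, we assume that there are $K_f,K_S>0$ and a nonincreasing $f_0:[0,\infty)\to\R$ with $f_0(0)\ge0$ such that
\begin{equation}\label{fS}
\left\{\begin{array}{l}
f\in C^1(\bom\times[0,\infty)^2),\qquad f_0(n)\le f(x,n,c)\le K_f(n+1),\\[1mm]
S\in C^2(\bom\times[0,\infty)^2;\R^{N\times N}),\qquad |S_{ij}(x,n,c)|\le K_S,\\[1mm]
\phi\in W^{2,\infty}(\Omega),
\end{array}\right.
\end{equation}
and that
\begin{equation}\label{init}
0\le n_0,c_0\in W^{1,\infty}(\Omega),\qquad u_0\in W^{2,\infty}(\Omega;\R^N),\quad\nabla\cdot u_0=0,\quad u_0|_{\pO}=0.
\end{equation}
Classical solutions are understood in the usual sense. The functions $\neps,\ceps,\ueps,n,u$ belong to $C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T))$, the function $c$ belongs to $C^{2,0}(\bom\times(0,T))$, and the pressures belong to $C^{1,0}(Q)$.

{\bf Main result.}\quad
We shall prove the following version of \cite[Theorem 1.1]{WWX}.

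\begin{theo}\label{main}
Assume \eqref{fS} and \eqref{init}, and let $\eps_j\searrow0$. For $\eps\in(\eps_j)_{j\in\N}$ let $(\neps,\ceps,\ueps,\Peps)$ be a classical solution of \eqref{Pe} with $\neps\ge0$ and $\ceps\ge0$. Suppose that
\begin{equation}\label{hyp}
\sup_{\eps\in(\eps_j)_{j\in\N}}\Big\{\|\nabla\ceps\|_{L^\lambda((0,T);L^q(\Omega))}+\|\ueps\|_{L^\infty((0,T);L^r(\Omega))}\Big\}<\infty
\end{equation}
for some $\lambda\in(2,\infty]$, $q>N$ and $r>N$ with $\frac1\lambda+\frac N{2q}<\frac12$. Then \eqref{P0} has a classical solution $(n,c,u,P)$ such that, along a subsequence,
\begin{align}
&\neps\to n&&\mbox{in }C^0(\bom\times[0,T]),\label{c1}\\
&\neps\wto n&&\mbox{in }L^2((0,T);W^{1,2}(\Omega)),\label{c2}\\
&\ceps\to c&&\mbox{in }L^\infty_{loc}((0,T];C^1(\bom)),\label{c3}\\
&(\ceps,\nabla\ceps)\wsto(c,\nabla c)&&\mbox{in $L^\infty(Q)$ and in $L^\infty((0,T);L^{\hatq}(\Omega))$ for all }\hatq\in(1,\infty),\label{c4}\\
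&\ueps\to u&&\mbox{in }C^0(\bom\times[0,T])\cap C^{2,1}_{loc}(\bom\times(0,T]).\label{c5}
\end{align}
\end{theo}

In \cite{WWX} the domain is convex, $r>\max\{2,N\}$, and in place of \eqref{c3} the weaker convergence in $L^\infty_{loc}((0,T];C^0(\bom))\cap L^2_{loc}((0,T];W^{1,2}(\Omega))$ is obtained.

One formula there needs a comment. In the arXiv version, (1.14) is printed as weak-$\star$ convergence of $\nabla\ceps$ in $L^\infty((0,T);W^{1,\hatq}(\Omega))$ and in $L^\infty(Q)$, while the proof establishes this for $\ceps$. Our \eqref{c4} contains what is proved there, and also the printed claim about $L^\infty(Q)$. The rest of the printed claim concerns second derivatives. At the end of Section~\ref{s5} we show that it holds on $(\tau,T)$ for every $\tau>0$, and that it is false in general for $\tau=0$.

{\bf Key steps.}\quad
We first obtain compactness of $\neps$ and $\ueps$ from linear estimates for the heat and Stokes equations (Section~\ref{s3}). Given their limits $n$ and $u$, we \emph{define} $c(\cdot,t)$ as the solution of the elliptic equation in \eqref{P0}. We then fix $t$ and regard $c(\cdot,t)$ as a function which does not depend on time. On the interval $[t-\sqrt\eps,t]$ it almost solves the equation for $\ceps$, because $n$ and $u$ hardly change there. Since this interval is long compared with the relaxation time $\eps$, the function $\ceps$ must be close to $c(\cdot,t)$ at its end.

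Lemma~\ref{relax} makes this precise. The same lemma also gives the gradient bound for $\ceps$ and the time regularity of $c$. It thereby replaces the construction and regularization of a weak limit, the analysis of $n_t$ and $c_t$, and the estimates for $\io|\nabla\ceps|^q$ which required convexity in \cite{WWX}.

Freezing the slow variables is the classical idea behind Tikhonov's theorem for ordinary differential equations \cite{Tik}. Gradient bounds independent of $\eps$, obtained by rescaling time in the Duhamel formula, occur for the fluid-free equation in \cite{Miz}. From \cite{WWX} we retain the use of the Duhamel formula for $\neps$, of Schauder theory for $\ueps$, and of two Schauder steps for $n$. We use none of the lemmata of that paper, and all results that we quote are classical linear estimates and inequalities.

\section{Some linear estimates}\label{s2}

We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$ and $w(t)$ for $w(\cdot,t)$. Constants $C$ never depend on $\eps$. The H\"older exponent $\theta\in(0,1)$ does not depend on $\eps$ either, and may be decreased finitely many times.

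{\bf The heat semigroup.}\quad
The Neumann heat kernel $G(x,y,t)$ of $\Omega$ is nonnegative and symmetric in $x$ and $y$, has integral $1$, and satisfies
\[
|\partial_t^jD_x^kG(x,y,t)|\le Ct^{-\frac{N+2j+k}2}e^{-\frac{|x-y|^2}{Ct}}\qquad\mbox{for $2j+k\le2$ and }0<t\le\max\{1,T\}
\]
(\cite{EI}, see also \cite{Mora}). Put $e^{t\Delta}\nabla\cdot F:=-\io\nabla_yG(\cdot,y,t)\cdot F(y)\,dy$. For the same $t$, integration gives
\begin{align}
\|e^{t\Delta}\varphi\|_\infty+t^{\frac12}\|\nabla e^{t\Delta}\varphi\|_\infty+t\|\Delta e^{t\Delta}\varphi\|_\infty&\le C\|\varphi\|_\infty,\label{h1}\\
\|\nabla e^{t\Delta}\varphi\|_\infty+t^{\frac12}\|\Delta e^{t\Delta}\varphi\|_\infty&\le C\|\varphi\|_{W^{1,\infty}(\Omega)},\label{h2}\\
\|e^{t\Delta}\nabla\cdot F\|_\infty&\le Ct^{-\frac12-\frac N{2q}}\|F\|_q\qquad(1\le q\le\infty).\label{h3}
\end{align}
For \eqref{h2}, replace $\varphi(y)$ by $\varphi(y)-\varphi(x)$ in the differentiated integral. Testing with $G$ shows that classical solutions of
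\begin{equation}\label{lin}
w_t=\nabla\cdot(\nabla w-F)+g\quad\mbox{in }Q,\qquad(\nabla w-F)\cdot\nu=0\quad\mbox{on }\pO\times(0,T)
\end{equation}
satisfy
\begin{equation}\label{duh}
w(t)=e^{(t-t_0)\Delta}w(t_0)-\int_{t_0}^te^{(t-s)\Delta}\nabla\cdot F(s)\,ds+\int_{t_0}^te^{(t-s)\Delta}g(s)\,ds.
\end{equation}
The condition on $\lambda$ and $q$ in Theorem~\ref{main} is what makes the first integral H\"older continuous.

\begin{lem}\label{heat}
Let $\lambda,q\in[1,\infty]$ and $0<\theta<1-\frac2\lambda-\frac Nq$. Then $v(t):=\int_0^te^{(t-s)\Delta}\nabla\cdot F(s)\,ds$ and $\tilde v(t):=\int_0^te^{(t-s)\Delta}g(s)\,ds$ satisfy
\[
\|v\|_{C^{\theta,\frac\theta2}(\bQ)}\le C\|F\|_{L^\lambda((0,T);L^q(\Omega))}\qquad\mbox{and}\qquad\|\tilde v\|_{C^{\theta,\frac\theta2}(\bQ)}\le C\|g\|_{L^\infty(Q)}.
\]
\end{lem}

\begin{proof}
Let $\beta:=\frac12+\frac N{2q}$, fix $s$, and put $\psi(\sigma):=e^{\sigma\Delta}\nabla\cdot F(s)$. Since $\psi(\sigma)=e^{\frac\sigma2\Delta}\psi(\frac\sigma2)$, \eqref{h1} and \eqref{h3} give
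$|\psi|+\sigma^{\frac12}|\nabla\psi|+\sigma|\psi_\sigma|\le C\sigma^{-\beta}\|F(s)\|_q$.
Hence for $x,y\in\bom$, $h\ge0$ and $\delta:=|x-y|+\sqrt h$,
\[
|\psi(x,\sigma+h)-\psi(y,\sigma)|\le C\sigma^{-\beta}\min\{1,\delta\sigma^{-\frac12}\}\|F(s)\|_q\le C\delta^\theta\sigma^{-\beta-\frac\theta2}\|F(s)\|_q.
\]
Using also that $1\le\delta^\theta(t+h-s)^{-\frac\theta2}$ for $s\in(t,t+h)$, we obtain
\[
|v(x,t+h)-v(y,t)|\le C\delta^\theta\bigg\{\int_0^t(t-s)^{-\beta-\frac\theta2}\|F(s)\|_q\,ds+\int_t^{t+h}(t+h-s)^{-\beta-\frac\theta2}\|F(s)\|_q\,ds\bigg\}.
\]
As $\beta+\frac\theta2<1-\frac1\lambda$ and $v(0)=0$, H\"older's inequality yields the first claim. The second follows in the same way with $\beta=0$ and $\lambda=\infty$.
\end{proof}

{\bf Quoted results.}\quad
We shall also use the following standard facts.

\begin{itemize}
\item[(G)] \emph{Gronwall's lemma} (\cite[Lemma 7.1.1]{Henry}). Let $\alpha\in[0,1)$, and let $m\ge0$ be continuous and integrable on $(0,t_1]$, where $t_1\le1$. If $m(t)\le at^{-\alpha}+L\int_0^t(t-\sigma)^{-\frac12}m(\sigma)\,d\sigma$ there, then $m(t)\le C(\alpha,L)at^{-\alpha}$.

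\item[(E)] \emph{Elliptic Schauder theory} (\cite[Section 6.7]{GT}). If $b,g\in C^\theta(\bom)$, then $-\Delta v+b\cdot\nabla v+v=g$ with $\partial_\nu v=0$ has a unique solution $v\in C^{2+\theta}(\bom)$. It satisfies $\|v\|_{C^{2+\theta}(\bom)}\le C\|g\|_{C^\theta(\bom)}$, where $C$ depends on $b$ only through a bound for $\|b\|_{C^\theta(\bom)}$.

\item[(P)] \emph{Parabolic Schauder theory} (\cite{Lieb} and \cite[Theorem IV.5.3]{LSU}, after a cut-off in time). Let $w\in C^0(\bQ)\cap L^2((0,T);W^{1,2}(\Omega))$ be a weak solution of \eqref{lin} with $F,g\in C^{\theta,\frac\theta2}(\bQ)$. Then $w\in C^{1+\theta',\frac{1+\theta'}2}_{loc}(\bom\times(0,T])$ for some $\theta'\in(0,1)$. If moreover $F\in C^{1+\theta,\frac{1+\theta}2}_{loc}(\bom\times(0,T])$, then $w\in C^{2,1}(\bom\times(0,T])$ and \eqref{lin} holds classically.

\item[(S)] \emph{The Stokes system} (\cite{Sol1}, \cite{GS}, \cite{Sol2}). Let $N\ge2$, $p\in(1,\infty)$, $T'\le T$ and $Q':=\Omega\times(0,T')$. Let $g\in L^p(Q')$, and let $v_0\in W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$ be solenoidal. Then
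\[
v_t=\Delta v+\nabla\Pi+g,\qquad\nabla\cdot v=0,\qquad v|_{\pO}=0,\qquad v(0)=v_0
\]
has a unique solution $v\in W^{2,1}_p(Q')$, and $\|v\|_{W^{2,1}_p(Q')}\le C(\|v_0\|_{W^{2,p}(\Omega)}+\|g\|_{L^p(Q')})$ with $C$ independent of $T'$. Solvability in $W^{2,1}_p(Q')$ persists if a lower-order term $(b\cdot\nabla)v$ with $b\in L^\infty(Q')$ is added. For the unperturbed system with $T'=T$, $v_0=0$ and $g\in C^{\theta,\frac\theta2}(\bQ)$ vanishing near $t=0$, one has $\|v\|_{C^{2+\theta',1+\frac{\theta'}2}(\bQ)}\le C\|g\|_{C^{\theta,\frac\theta2}(\bQ)}$ for each $\theta'\in(0,\theta)$.
\end{itemize}

\section{Compactness of $\neps$ and $\ueps$. Solution properties of $u$}\label{s3}

From now on the hypotheses of Theorem~\ref{main} are in force. Since $\ueps$ is solenoidal and vanishes on $\pO$, the function $\neps$ solves \eqref{lin} with
\begin{equation}\label{Fg}
F_\eps:=\neps S(x,\neps,\ceps)\nabla\ceps+\neps\ueps\qquad\mbox{and}\qquad g_\eps:=f(x,\neps,\ceps).
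\end{equation}
Two applications of Lemma~\ref{heat} therefore control the cell density.

\begin{lem}\label{nlem}
The family $(\neps)$ is bounded in $C^{\theta,\frac\theta2}(\bQ)$ for some $\theta\in(0,1)$.
\end{lem}

\begin{proof}
Fix a positive $\theta<\min\{1-\frac2\lambda-\frac Nq,\,1-\frac Nr\}$. For $0\le t_0<t_1<T$ let $M:=1+\max_{\bom\times[t_0,t_1]}\neps$. By \eqref{fS} and \eqref{hyp}, the two summands of $F_\eps$ are bounded by $CM$ in $L^\lambda((t_0,t_1);L^q(\Omega))$ and in $L^\infty((t_0,t_1);L^r(\Omega))$, respectively. In particular, \eqref{duh} is valid also for $t_0=0$. Moreover $g_\eps\le K_fM$ for these times.

We apply Lemma~\ref{heat} to each summand of $F_\eps$. The corresponding integrals in \eqref{duh} vanish at $t=t_0$, so that their size is at most $CM(t_1-t_0)^{\theta/2}$. As $e^{t\Delta}$ preserves order and constants, it follows that
\[
M\le1+\|\neps(t_0)\|_\infty+C_1(t_1-t_0)^{\frac\theta2}M
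\]
with $C_1$ independent of $\eps$, $t_0$ and $t_1$. Thus $1+\|\neps(t)\|_\infty$ at most doubles on any time interval of length $(2C_1)^{-2/\theta}$, and $(\neps)$ is bounded in $L^\infty(Q)$.

By \eqref{fS}, now $(g_\eps)$ is bounded in $L^\infty(Q)$ as well. Since $e^{t\Delta}n_0$ belongs to $C^{\theta,\frac\theta2}(\bQ)$ by \eqref{h2}, the claim follows from \eqref{duh} with $t_0=0$ and Lemma~\ref{heat}.
\end{proof}

For the fluid, the condition $r>N$ makes the convective term sublinear in the maximal regularity norm.

\begin{lem}\label{ulem}
For some $\theta\in(0,1)$, the family $(\ueps)$ is bounded in $C^{1+\theta,\frac{1+\theta}2}(\bQ)$, and in $C^{2+\theta,1+\frac\theta2}(\bom\times[\tau,T])$ for each $\tau\in(0,T)$.
\end{lem}

\begin{proof}
If $N=1$, then $\ueps\equiv0$. Let $N\ge2$, assume without loss of generality that $r<\infty$, and fix a finite $p>\max\{r,N+2\}$.

For $T'<T$ the norm $X:=\|\ueps\|_{W^{2,1}_p(Q')}$ is finite. Indeed, (S) provides a solution $v\in W^{2,1}_p(Q')$ of the linear problem with drift $b=\kappa\ueps$, force $\neps\nabla\phi$ and initial value $u_0$. Testing the equation for $v-\ueps$ by $v-\ueps$ shows that $\|v(t)-\ueps(t)\|_2$ is nonincreasing, so that $v=\ueps$.

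With $d:=2+\frac Nr-\frac Np$, the Gagliardo-Nirenberg inequality gives
\[
\|\varphi\|_\infty\le C\|\varphi\|_{W^{2,p}(\Omega)}^{a_1}\|\varphi\|_r^{1-a_1},\quad\|\nabla\varphi\|_p\le C\|\varphi\|_{W^{2,p}(\Omega)}^{a_2}\|\varphi\|_r^{1-a_2},\qquad a_1=\frac N{rd},\quad a_2=1-\frac1d.
\]
Here $a:=a_1+a_2<1$ because $r>N$, and \eqref{hyp} yields $\|(\ueps\cdot\nabla)\ueps\|_p\le C\|\ueps\|^a_{W^{2,p}(\Omega)}$. We apply (S) with the force $h_\eps:=\neps\nabla\phi-\kappa(\ueps\cdot\nabla)\ueps$. By Lemma~\ref{nlem} this gives $X\le C+CX^a$ with $C$ independent of $T'$. Hence $(\ueps)$ is bounded in $W^{2,1}_p(Q)$, which embeds into $C^{1+\theta,\frac{1+\theta}2}(\bQ)$ for $\theta<1-\frac{N+2}p$ (\cite[Lemma II.3.3]{LSU}).

Consequently $(h_\eps)$ is bounded in $C^{\theta,\frac\theta2}(\bQ)$. Choose a smooth $\zeta=\zeta(t)$ which vanishes near $0$ and equals $1$ on $[\tau,T]$. Then $\zeta\ueps$ solves the Stokes system with force $\zeta h_\eps+\zeta'\ueps$, and the last part of (S) completes the proof.
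\end{proof}

In particular, $\neps$ and $\ueps$ extend to $t=T$. By the Arzel\`a-Ascoli theorem we may pass to a subsequence, fixed from now on, along which \eqref{c1} and \eqref{c5} hold with some
\begin{equation}\label{nu}
0\le n\in C^{\theta,\frac\theta2}(\bQ)\qquad\mbox{and}\qquad u\in C^{1+\theta,\frac{1+\theta}2}(\bQ)\cap C^{2,1}(\bom\times(0,T]).
\end{equation}
By the fluid equation, $\nabla\Peps$ then converges locally uniformly in $\bom\times(0,T]$. After normalizing $\io\Peps=0$, so does $\Peps$. With $P$ denoting its limit, $(u,P)$ satisfies the fluid equations in \eqref{P0}, including the initial and boundary conditions, and $n(0)=n_0$.

\section{Construction of $c$. Strong convergence of $\ceps$}\label{s4}

All our information on the signal comes from the following linear estimate.

\begin{lem}\label{relax}
For each $K>0$ there is $C=C(K,\Omega)$ with the following property. Let $\eps>0$ and $t_0<t_1$, and let $b$ and $g$ be continuous in $\bom\times[t_0,t_1]$ with $|b|\le K$. Suppose that $z\in C^0(\bom\times[t_0,t_1])\cap C^{2,1}(\bom\times(t_0,t_1])$ satisfies $z(t_0)\in W^{1,\infty}(\Omega)$ and
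\[
\eps z_t+b\cdot\nabla z=\Delta z-z+g\quad\mbox{in }\Omega\times(t_0,t_1],\qquad\partial_\nu z=0\quad\mbox{on }\pO\times(t_0,t_1].
\]
Then
\[
\|z(t_1)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\frac{t_1-t_0}\eps}\|z(t_0)\|_{W^{1,\infty}(\Omega)}+C\sup|g|.
\]
\end{lem}

\begin{proof}
Taking $(t-t_0)/\eps$ as the new time variable, we may assume that $\eps=1$ and $t_0=0$. Let $\Gamma:=\sup|g|$. Comparison with spatially constant functions gives
\begin{equation}\label{r1}
\|z(t)\|_\infty\le e^{-t}\|z(0)\|_\infty+\Gamma.
\end{equation}
For $0<s<t\le\min\{s+1,t_1\}$, the Duhamel formula for $\Delta-1$ and \eqref{h1} show that $m(t):=\|\nabla z(t)\|_\infty$ satisfies
\begin{equation}\label{r2}
m(t)\le\|\nabla e^{(t-s)\Delta}z(s)\|_\infty+C\int_s^t(t-\sigma)^{-\frac12}\big(Km(\sigma)+\Gamma\big)\,d\sigma.
\end{equation}
We estimate the first term by \eqref{h1} and use (G) with $\alpha=\frac12$ to obtain
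\begin{equation}\label{r3}
m(t)\le C(t-s)^{-\frac12}\big(\|z(s)\|_\infty+\Gamma\big).
\end{equation}
If $t_1>1$, the claim follows from \eqref{r1} and \eqref{r3} with $t=t_1$ and $s=t_1-1$.

If $t_1\le1$, letting $s\searrow0$ in \eqref{r3} shows that $m$ is integrable, and we let $s\searrow0$ in \eqref{r2} as well. The first term there is then at most $C\|z(0)\|_{W^{1,\infty}(\Omega)}$ by \eqref{h2}. Thus (G) with $\alpha=0$ gives $m(t_1)\le C(\|z(0)\|_{W^{1,\infty}(\Omega)}+\Gamma)$, which together with \eqref{r1} is the claim in this case.
\end{proof}

For each $t\in[0,T]$ we now define $c(t)$ to be the solution of
\begin{equation}\label{cdef}
-\Delta c(t)+u(t)\cdot\nabla c(t)+c(t)=n(t)\quad\mbox{in }\Omega,\qquad\partial_\nu c(t)=0\quad\mbox{on }\pO.
\end{equation}
It is nonnegative by the maximum principle, and (E) and \eqref{nu} give
\begin{equation}\label{cb}
\sup_{t\in[0,T]}\|c(t)\|_{C^{2+\theta}(\bom)}<\infty.
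\end{equation}
Applied to stationary solutions, Lemma~\ref{relax} shows that $c$ and $\nabla c$ inherit the modulus of continuity in time of $n$ and $u$.

\begin{lem}\label{clip}
For all $s,t\in[0,T]$,
\[
\|c(t)-c(s)\|_{W^{1,\infty}(\Omega)}\le C\big(\|n(t)-n(s)\|_\infty+\|u(t)-u(s)\|_\infty\big).
\]
\end{lem}

\begin{proof}
The function $z:=c(t)-c(s)$ is a time-independent solution of the problem in Lemma~\ref{relax} with $b=u(t)$ and $g=n(t)-n(s)-(u(t)-u(s))\cdot\nabla c(s)$. Take $\eps=1$, let $t_1\to\infty$, and use \eqref{cb}.
\end{proof}

Two further applications of Lemma~\ref{relax} settle the singular limit.

\begin{lem}\label{cconv}
We have $\|\ceps(t)\|_{W^{1,\infty}(\Omega)}\le C$ for all $t\in[0,T)$. For $\sqrt\eps\le t<T$,
\begin{equation}\label{rate}
\|\ceps(t)-c(t)\|_{W^{1,\infty}(\Omega)}\le C\Big(e^{-1/\sqrt\eps}+\eps^{\theta/4}+\|\neps-n\|_{L^\infty(Q)}+\|\ueps-u\|_{L^\infty(Q)}\Big).
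\end{equation}
\end{lem}

\begin{proof}
Since $(\neps)$ and $(\ueps)$ are uniformly bounded, the first claim is Lemma~\ref{relax} for $z=\ceps$ on $[0,t]$.

Now fix $t$ and put $z(s):=\ceps(s)-c(t)$ for $s\in[t-\sqrt\eps,t]$. Subtracting \eqref{cdef} from the equation for $\ceps$, we find that $\partial_\nu z=0$ and
\[
\eps z_s+\ueps\cdot\nabla z=\Delta z-z+g,\qquad g(s):=\neps(s)-n(t)-\big(\ueps(s)-u(t)\big)\cdot\nabla c(t).
\]
By \eqref{nu} and \eqref{cb},
\[
|g|\le C\big(\eps^{\theta/4}+\|\neps-n\|_{L^\infty(Q)}+\|\ueps-u\|_{L^\infty(Q)}\big).
\]
Also $\|z(t-\sqrt\eps)\|_{W^{1,\infty}(\Omega)}\le C$ by the first claim and \eqref{cb}. So \eqref{rate} is Lemma~\ref{relax} on $[t-\sqrt\eps,t]$.
\end{proof}

\section{Solution properties of $n$. Proof of Theorem \ref{main}}\label{s5}

It remains to pass to the limit in the first equation of \eqref{Pe}.

\begin{proof}[{\normalfont\scshape Proof of Theorem \ref{main}}]
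We already have \eqref{c1} and \eqref{c5}, and \eqref{rate} gives \eqref{c3}. By Lemma~\ref{cconv}, $(\ceps,\nabla\ceps)\to(c,\nabla c)$ boundedly and pointwise in $Q$, so that \eqref{c4} follows by dominated convergence. Likewise, the functions in \eqref{Fg} converge boundedly and pointwise to
\[
F:=nS(x,n,c)\nabla c+nu\qquad\mbox{and}\qquad g:=f(x,n,c).
\]
Testing the equation for $\neps$ by $\neps$ yields
\[
\frac d{dt}\io\neps^2+\io|\nabla\neps|^2\le\io|F_\eps|^2+2\io g_\eps\neps\le C.
\]
Together with \eqref{c1} this proves \eqref{c2}. We can therefore pass to the limit in the weak formulation, and see that $n$ is a weak solution of \eqref{lin} with the above $F$ and $g$.

By \eqref{nu}, \eqref{cb} and Lemma~\ref{clip}, the functions $c$ and $\nabla c$, and hence $F$ and $g$, belong to $C^{\theta,\frac\theta2}(\bQ)$. After decreasing $\theta$, the first part of (P) shows that $n$ lies in
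\[
Y:=C^{1+\theta,\frac{1+\theta}2}_{loc}(\bom\times(0,T]).
\]
As also $u\in Y$, Lemma~\ref{clip} now says that $c$ and $\nabla c$ are H\"older continuous in $t$ with exponent $\frac{1+\theta}2$, locally in $(0,T]$. Interpolation with \eqref{cb} (\cite[Lemma II.3.1]{LSU}) gives $c,\nabla c\in Y$, and in particular $c\in C^{2,0}(\bom\times(0,T])$.

Since $S$ is of class $C^2$, it follows that $F\in Y$. By the second part of (P), $n$ belongs to $C^{2,1}(\bom\times(0,T])$ and solves \eqref{lin} classically. This is the first equation of \eqref{P0} with its boundary condition. The second equation is \eqref{cdef}, and the fluid equations and initial conditions were verified in Section~\ref{s3}.
\end{proof}

{\bf Remark on second derivatives.}\quad
We finally justify the two statements on \cite[(1.14)]{WWX} made in the introduction.

(i) Let $\eps\le1$ and $t\in[\eps,T)$. The function $(x,s)\mapsto\ceps(x,t-\eps+\eps s)$ is bounded on $\bom\times[0,1]$. It solves a Neumann problem for the heat equation with lower-order terms, whose coefficients and source are bounded in $C^{\theta,\frac\theta2}(\bom\times[0,1])$. All these bounds are uniform in $\eps$ and $t$. The local Schauder estimate \cite[Theorem IV.10.1]{LSU} thus gives $\|\ceps(t)\|_{C^{2+\theta}(\bom)}\le C$. Interpolating with \eqref{c3}, we get $\ceps\to c$ in $L^\infty((\tau,T);C^2(\bom))$ for each $\tau>0$. In particular $\nabla\ceps\to\nabla c$ in $L^\infty((\tau,T);W^{1,\hatq}(\Omega))$ for all $\hatq$.

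(ii) This cannot extend to $\tau=0$ under \eqref{init}. Take $S$, $f$, $\phi$ and $u_0$ to be zero, let $n_0\equiv1$, and choose a nonnegative Lipschitz function $c_0\notin W^{2,\hatq}(\Omega)$, where $\hatq>N$. Then $\neps\equiv1$, $\ueps\equiv0$ and $\ceps(t)=1+e^{-t/\eps}e^{(t/\eps)\Delta}(c_0-1)$ solve \eqref{Pe}, and \eqref{hyp} holds by Lemma~\ref{relax}. But no $\ceps$ belongs to $L^\infty((0,T);W^{2,\hatq}(\Omega))$, since letting $t\searrow0$ would then give $c_0\in W^{2,\hatq}(\Omega)$.

\begin{thebibliography}{99}
\small

\bibitem{BB} {\sc Biler, P., Brandolese, L.}: On the parabolic-elliptic limit of the doubly parabolic Keller-Segel system modelling chemotaxis. Studia Math. {\bf 193}, 241--261 (2009)

\bibitem{BHTT} {\sc Bui, L.T.T., Huynh, T.K.L., Tang, B.Q., Tran, B.-N.}: Parabolic-elliptic and indirect-direct simplifications in chemotaxis systems driven by indirect signalling. arXiv:2508.01436

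\bibitem{EI} {\sc Eidel'man, S.D., Ivasishen, S.D.}: Investigation of the Green matrix for a homogeneous parabolic boundary value problem. Trans. Moscow Math. Soc. {\bf 23}, 179--242 (1970)

\bibitem{GS} {\sc Giga, Y., Sohr, H.}: Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier-Stokes equations in exterior domains. J. Funct. Anal. {\bf 102}, 72--94 (1991)

\bibitem{GT} {\sc Gilbarg, D., Trudinger, N.S.}: Elliptic Partial Differential Equations of Second Order. Springer, Berlin, 2001

\bibitem{Henry} {\sc Henry, D.}: Geometric Theory of Semilinear Parabolic Equations. Lecture Notes in Math. 840, Springer, Berlin, 1981

\bibitem{JL} {\sc J\"ager, W., Luckhaus, S.}: On explosions of solutions to a system of partial differential equations modelling chemotaxis. Trans. Amer. Math. Soc. {\bf 329}, 819--824 (1992)

\bibitem{KS} {\sc Keller, E.F., Segel, L.A.}: Initiation of slime mold aggregation viewed as an instability. J. Theoret. Biol. {\bf 26}, 399--415 (1970)

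\bibitem{LSU} {\sc Ladyzhenskaya, O.A., Solonnikov, V.A., Ural'tseva, N.N.}: Linear and Quasi-linear Equations of Parabolic Type. Amer. Math. Soc., Providence, 1968

\bibitem{LR} {\sc Lemari\'e-Rieusset, P.G.}: Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller-Segel equations in the whole space. Adv. Differential Equations {\bf 18}, 1189--1208 (2013)

\bibitem{LX} {\sc Li, M., Xiang, Z.}: The convergence rate of the fast signal diffusion limit for a Keller-Segel-Stokes system with large initial data. Proc. Roy. Soc. Edinburgh Sect. A {\bf 151}, 1972--2012 (2021)

\bibitem{Lieb} {\sc Lieberman, G.M.}: H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions. Ann. Mat. Pura Appl. {\bf 148}, 77--99 (1987)

\bibitem{Miz} {\sc Mizukami, M.}: The fast signal diffusion limit in a Keller-Segel system. J. Math. Anal. Appl. {\bf 472}, 1313--1330 (2019); arXiv:1711.04328

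\bibitem{Mora} {\sc Mora, X.}: Semilinear parabolic problems define semiflows on $C^k$ spaces. Trans. Amer. Math. Soc. {\bf 278}, 21--55 (1983)

\bibitem{Rac} {\sc Raczy\'nski, A.}: Stability property of the two-dimensional Keller-Segel model. Asymptot. Anal. {\bf 61}, 35--59 (2009)

\bibitem{RTY} {\sc Reisch, C., Tran, B.-N., Yang, J.}: Rigorous fast signal diffusion limit and convergence rates with the initial layer effect in a competitive chemotaxis system. arXiv:2405.17392

\bibitem{Sol1} {\sc Solonnikov, V.A.}: Estimates for solutions of nonstationary Navier-Stokes equations. J. Soviet Math. {\bf 8}, 467--529 (1977)

\bibitem{Sol2} {\sc Solonnikov, V.A.}: Schauder estimates for the evolutionary generalized Stokes problem. Amer. Math. Soc. Transl. Ser. 2 {\bf 220}, 165--200 (2007)

\bibitem{Tik} {\sc Tikhonov, A.N.}: Systems of differential equations containing small parameters in the derivatives. Mat. Sb. {\bf 31(73)}, 575--586 (1952)

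\bibitem{WWX} {\sc Wang, Y., Winkler, M., Xiang, Z.}: The fast signal diffusion limit in Keller-Segel(-fluid) systems. Calc. Var. Partial Differential Equations {\bf 58}, Art.~196 (2019). Numbers refer to arXiv:1805.05263

\end{thebibliography}
\end{document}
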